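\documentclass{amsart}
\usepackage{amsfonts, amsbsy, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Permutation Binomials of Cubic Extensions]{Permutation Binomials of Cubic Extensions and the Singer Difference Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite field, Gauss sum, permutation polynomial, Singer difference set}

\subjclass[2000]{11T06, 11T24, 05B10}

\begin{abstract}
Let $q$ be a power of a prime $p$, let $d>1$ divide $L=q^2+q+1$, and let $f={\tt x}^r({\tt x}^{d(q-1)}+a)$, where $-a\in\Bbb F_{q^3}$ has norm $1$ over $\Bbb F_q$. For $q$ large in terms of $d$, we prove that $f$ permutes $\Bbb F_{q^3}$ precisely when (i) $\gcd(r,d(q-1))=1$, (ii) $(-a)^{L/d}\ne1$, and (iii) $(p^j-1)r+d(p^jq+1)\equiv0\pmod L$ for some $j$. Neither the exponent $r$ nor the characteristic is restricted.
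\end{abstract}

\maketitle

\section{Introduction}

A {\em permutation polynomial} (PP) of a finite field is a polynomial whose evaluation map on that field is bijective. Even for binomials, no general description of the PPs is known. Much of the work on this question concerns the family
\begin{equation}\label{1.1}
{\tt x}^r({\tt x}^{d(q-1)}+a)\in\Bbb F_{q^e}[{\tt x}],\qquad d\mid (q^e-1)/(q-1);
\end{equation}
see \cite{HL} for an overview. The binomials determined by Hou in \cite{Hou} have $e=d=2$. The case $d=1$, the subject of a conjecture in \cite{MRS}, was settled by Fan \cite{Fan} and by Ni, Pang, Yu and Yuan \cite{NPYY}. The case $d=2$ was settled by Tang and Fan \cite{TF}. For these two values of $d$ and $e\ge3$, every permutation binomial is a linearized binomial composed with a monomial. For arbitrary $d$ and $e=2$, Zieve \cite[Corollary~5.3]{Zie13} found all PPs \eqref{1.1} in which $-a$ has norm $1$. Hou and Pallozzi Lavorante \cite{HL} obtained nonexistence results for the other coefficients when $r$ is small compared with $q^{1/4}$.

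We solve the norm one case for $e=3$, with $d$ arbitrary, $q$ large, and no condition on $r$ or on the characteristic. Throughout, $q=p^m$ with $p$ prime, and
\[
L=q^2+q+1.
\]

\begin{thm}\label{T1.1}
For each integer $d>1$ there is a constant $q_0(d)$ with the following property. Assume that $q\ge q_0(d)$ and $d\mid L$. Let $f={\tt x}^r({\tt x}^{d(q-1)}+a)$, where $r\ge1$, $a\in\Bbb F_{q^3}$ and $(-a)^L=1$. Then $f$ is a PP of $\Bbb F_{q^3}$ if and only if the following three conditions hold:
\begin{itemize}
  \item[(i)] $\gcd(r,d(q-1))=1$;
  \item[(ii)] $(-a)^{L/d}\ne1$;
  \item[(iii)] $(p^j-1)r+d(p^jq+1)\equiv0\pmod L$ for some integer $j\ge0$.
\end{itemize}
These conditions are sufficient without the assumption $q\ge q_0(d)$.
\end{thm}

Conditions (i) -- (iii) can be met in every characteristic. Hence, unlike $d=1,2$, the value $d=3$ gives infinitely many PPs of cubic extensions that do not come from linearized binomials. Section 4 lists all values of $d$ that occur.

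The sufficiency of the conditions has close precedents. For even $q$, it covers quadratic binomial permutations of the type found in \cite{BCL,BTT}; permutation binomials of $\Bbb F_{q^3}$ with $d=3$ and $q$ even also appear in \cite{LFW}. The planar binomials of \cite{ZKW} and the bijections of the projective plane in \cite{GK} are closely related. The main content of Theorem~\ref{T1.1} is the necessity.

For $e=2$, the norm condition reduces \eqref{1.1} to a monomial on a group of roots of unity. For $e=3$, it leads instead to a question about the Singer difference set \cite{Sin}
\[
D=\{u\in\mu_L:1+u+u^{q+1}=0\},
\]
where $\mu_n$ denotes the subgroup of order $n$ of $\Bbb F_{q^3}^*$. If $t$ is a multiplier of $D$, then all elements of $\mu_L$ but one can be written uniquely as $uv^{-t}$ with $u,v\in D$. Gordon, Mills and Welch \cite{GMW} proved that the multipliers are the powers of $p$. We need the same conclusion from information about a single coset.

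\begin{thm}\label{T1.2}
For each integer $d>1$ there is a constant $q_1(d)$ with the following property. Assume that $q\ge q_1(d)$, $d\mid L$, $\gcd(t,L)=1$ and $t\equiv1\pmod d$. Let $C$ be a coset of $\mu_{L/d}$ in $\mu_L$. If every element of $C$ has exactly one representation $uv^{-t}$ with $u,v\in D$, then $t\equiv p^j\pmod L$ for some $j\ge0$.
\end{thm}

Theorem~\ref{T1.2} is proved in Section 2, and Theorem~\ref{T1.1} is deduced from it in Section 3.

\medskip

\noindent{\bf Remark.} Theorem~\ref{T1.1} falls short of a full classification of \eqref{1.1} for $e=3$, since it does not treat the coefficients with $(-a)^L\ne1$. Our proof also gives no numerical value for $q_0(d)$.

\section{Proof of Theorem~\ref{T1.2}}

The Weil bound is useful only when $t$ is, up to a power of $p$, a fraction of small height modulo $L$. To reach that situation, we show that the hypothesis forces many coincidences among the $p$-adic valuations of Gauss sums. For all other $t$, these coincidences are ruled out by a sign count when $m$ is bounded and by a central limit theorem when $m$ is large. The use of Stickelberger's theorem for Singer sets is classical; see \cite{EHKX}. The limit theorem is a finite analogue, for two sums at once, of Kac's theorem on lacunary sums \cite{Kac}.

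For $y\in\mu_L\setminus\{1\}$, put $U(y)=y(1-y)^{q-1}$. The first lemma is Singer's theorem in explicit form.

\begin{lem}\label{L2.1}
The map $y\mapsto(U(y),U(y^{-1}))$ is a bijection from $\mu_L\setminus\{1\}$ to the set of ordered pairs of distinct elements of $D$, and
\begin{equation}\label{2.1}
U(y)/U(y^{-1})=y^{q+1}.
\end{equation}
Moreover, $|D|=q+1$, and $\chi(D)=\sum_{u\in D}\chi(u)$ has absolute value $q^{1/2}$ for every nontrivial complex character $\chi$ of $\mu_L$.
\end{lem}

\begin{proof}
With $u=U(y)\in\mu_L$, we have
\[
(1-y)(1+u+u^{q+1})=(1-y)+y(1-y^q)+y^{q+1}(1-y^{q^2})=1-y^L=0.
\]
So $U(y)\in D$. Since $U(y^{-1})=y^{-q}(1-y)^{q-1}$, we have \eqref{2.1}. As $\gcd(q+1,L)=1$, we obtain $q^2+q$ pairs whose quotients run once through $\mu_L\setminus\{1\}$. There are no other pairs because $|D|\le q+1$. Hence $|D|=q+1$ and $|\chi(D)|^2=(q+1)-1=q$.
\end{proof}

For the rest of this section, $d,t,C$ satisfy the hypotheses of Theorem~\ref{T1.2}, except for the lower bound on $q$. Let $\ell=L/d$, and let $\nu(w)$ be the number of pairs $(u,v)\in D^2$ with $uv^{-t}=w$. Thus $\nu=1$ on $C$. Note that $p^{3m}\equiv1\pmod L$. Put $\saw x=x-\lfloor x\rfloor-\frac12$ for $x\in\Bbb R\setminus\Bbb Z$ and $\saw x=0$ for $x\in\Bbb Z$. For $k\in\Bbb Z/L\Bbb Z$, define
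\[
\phi(k)=\sum_{j=0}^{3m-1}\saw{p^jk/L},\qquad F(k)=\phi(k)-\phi(tk).
\]

\begin{lem}\label{L2.2}
If $k\not\equiv0\pmod\ell$, then the minimum of $F(k+i\ell)$, $0\le i<d$, is attained for at least two values of $i$.
\end{lem}

\begin{proof}
We work in $\overline{\Bbb Q}_p$, with $\operatorname{ord}p=1$. Let $\omega$ be the Teichm\"uller character of $\Bbb F_{q^3}^*$, let $\psi$ be a nontrivial additive character of $\Bbb F_q$, and let $\operatorname{Tr}$ be the trace from $\Bbb F_{q^3}$ to $\Bbb F_q$. Put $S(k)=\sum_{u\in D}\omega(u)^{-k}$.

For $x\in\Bbb F_{q^3}^*$, we have $x^{q-1}\in D$ if and only if $\operatorname{Tr}x=0$. Summing first over each coset of $\Bbb F_q^*$, we find that for $k\not\equiv0\pmod L$,
\[
\sum_{x\in\Bbb F_{q^3}^*}\omega(x)^{-k(q-1)}\psi(\operatorname{Tr}x)=qS(k)-\sum_{u\in\mu_L}\omega(u)^{-k}=qS(k).
\]
By Stickelberger's theorem \cite[Theorem~11.2.1]{BEW}, the valuation of the Gauss sum on the left is the sum of the fractional parts of $p^jk/L$, $0\le j<3m$. Hence
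\begin{equation}\label{2.2}
\operatorname{ord}S(k)=\phi(k)+m/2.
\end{equation}

Let $\zeta$ be the common value of $\omega(w)^\ell$ for $w\in C$. We have $\sum_w\nu(w)\omega(w)^{-k}=S(k)S(-tk)$. So for $k\not\equiv0\pmod\ell$,
\[
\sum_{i=0}^{d-1}\zeta^iS(k+i\ell)\,S(-t(k+i\ell))=d\sum_{w\in C}\nu(w)\omega(w)^{-k}=0.
\]
Since $\phi$ is odd, \eqref{2.2} shows that the $i$th term has valuation $F(k+i\ell)+m$. A vanishing sum cannot have a unique term of least valuation.
\end{proof}

We call $t$ {\em short} if
\[
A\equiv Bp^jt\pmod L
\]
for some $j\ge0$ and some integers $A,B$ with $0<|A|,|B|\le q^{1/4}$.

\begin{lem}\label{L2.3}
If $t$ is short and $q>(2d)^4$, then $t$ is congruent to a power of $p$ modulo $L$.
\end{lem}

\begin{proof}
The congruence $t\equiv1\pmod d$ is not used in this proof. Since $u\mapsto u^p$ permutes $D$, replacing $t$ with $pt$ does not change $\nu$. We may therefore assume that $A\equiv Bt\pmod L$, where $p\nmid AB$ and $B>0$. We claim that $t\equiv1\pmod L$.

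If $t\equiv-1\pmod L$, then $\nu(w)$ is even unless $w=u^2$ for some $u\in D$. This gives $\ell\le q+1$, which is false. It remains to rule out $t\not\equiv\pm1\pmod L$.

In that case, let $y_0=1$ if $|A|\ne B$, and let $y_0$ be a generator of $\mu_L$ if $|A|=B$. The Laurent polynomials $1-y_0^t{\tt z}^A$ and $1-y_0{\tt z}^B$ have only simple zeros in $\overline{\Bbb F}_p^*$, and their sets of zeros are different. For $y\in\mu_L\setminus\{1\}$, \eqref{2.1} gives two different representations of the element
\[
w(y)=U(y^t)U(y)^{-t}=U(y^{-t})U(y^{-1})^{-t}.
\]
Hence
\begin{equation}\label{2.3}
w(y)=(1-y^t)^{q-1}(1-y)^{-t(q-1)}\notin C.
\end{equation}

We take $y=y_0z^B$ with $z\in\mu_L$, so that $y^t=y_0^tz^A$. Let $\rho$ be a nontrivial complex character of $\mu_L/\mu_\ell$. Define a character $\lambda$ of $\Bbb F_{q^3}^*$ by $\lambda(x)=\rho(x^{q-1})$. Both $\lambda$ and $\lambda^{-t}$ are nontrivial, and we give them the value $0$ at $0$. Then
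\[
\sum_{\substack{z\in\mu_L\\ y_0z^B\ne1}}\rho(w(y_0z^B))=\frac1{q-1}\sum_\theta\sum_{z\in\Bbb F_{q^3}^*}\theta(z)\,\lambda(1-y_0^tz^A)\,\lambda^{-t}(1-y_0z^B),
\]
where $\theta$ runs through the $q-1$ characters of $\Bbb F_{q^3}^*/\mu_L$.

Each inner sum has the form $\sum_z\Psi(P(z))$, where $\Psi$ is a character of order $q^3-1$ and $P$ is a polynomial with at most $|A|+B+1$ distinct roots. By the choice of $y_0$, some root of $P$ has multiplicity not divisible by $q^3-1$. By the Weil bound \cite[Theorem~5.41]{LN}, the inner sum has absolute value at most $(|A|+B)q^{3/2}\le2q^{7/4}$. Therefore
\[
d\cdot\bigl|\{z\in\mu_L:y_0z^B\ne1,\ w(y_0z^B)\in C\}\bigr|\ge L-B-2(d-1)q^{7/4}>0,
\]
which contradicts \eqref{2.3}.
\end{proof}

We need some facts about sums of few powers of $p$. For an integer $M\ge1$, an {\em $M$-term} is an expression $np^j$ with $0<|n|\le M$ and $j\in\Bbb Z/3m\Bbb Z$, evaluated in $\Bbb Z/L\Bbb Z$. Its {\em position} is the class of $j$ modulo $m$. Distances between positions are measured in the cycle $\Bbb Z/m\Bbb Z$. A nonempty tuple of elements of $\Bbb Z/L\Bbb Z$ is a {\em block} if its sum is $0$ and no proper nonempty subtuple has sum $0$. Every tuple with sum $0$ can be partitioned into blocks.

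\begin{lem}\label{L2.4}
Let $h$ and $M$ be positive integers. There are constants $c_1,c_2$, depending only on $h$ and $M$, such that the following hold.
\begin{itemize}
  \item[(i)] If $M\le q^{1/4}$ and the $M$-terms $np^j$ and $n'p^{j'}$ have the same value, then $n/n'=p^b$ for an integer $b\equiv j'-j\pmod{3m}$.
  \item[(ii)] In a block of at most $h$ $M$-terms, any two positions are at distance at most $c_1$.
  \item[(iii)] Among the $h$-tuples of $M$-terms having no nonempty subtuple with sum $0$, at most $c_2$ have any given sum.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $b\equiv j'-j\pmod{3m}$ with $|b|\le3m/2$. By symmetry, assume $b\ge0$. Then $L$ divides $n-n'p^b$, and $|n-n'p^b|\le q^{1/4}+q^{7/4}<L$.

(ii) Choose an integer $\kappa$ with $2^\kappa>2hM$. The positions cut the cycle $\Bbb Z/m\Bbb Z$ into at most $h$ arcs. It suffices to show that at most one arc has length $\ge\kappa$, for then we can take $c_1=h\kappa$.

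Suppose that there are two such arcs. After multiplying by a power of $p$, we may assume that one of them ends at position $0$. The terms are then $n_ip^{b_i}q^{b_i'}$, where $0\le b_i\le m-\kappa$ and $b_i'\in\{0,1,2\}$. Using $q^2\equiv-1-q\pmod L$, we write their sum as $s_0+s_1q$, where
\[
s_k=\sum_i\epsilon_{ki}n_ip^{b_i},\qquad\epsilon_{ki}\in\{0,\pm1\},\quad k=0,1.
\]
We have $|s_k|<q/2$ and $L\mid s_0+s_1q$, so $s_0=s_1=0$. The second long arc divides the terms into two nonempty groups, one with $b_i\le b$ and one with $b_i\ge b+\kappa$, for some $b$. The contribution of the first group to $s_k$ is divisible by $p^{b+\kappa}$ and has absolute value at most $hMp^b$. Hence it is $0$. Thus the first group has sum $0$, which is impossible in a block.

(iii) Fix one such tuple $(x_i)$, and let $(x_i')$ be another with the same sum. Partition $(x_1,\dots,x_h,-x_1',\dots,-x_h')$ into blocks. Every block contains some $x_i$. By (ii), applied with $2h$, the position of each $x_k'$ is at bounded distance from that of some $x_i$. Only $6M$ $M$-terms have a given position.
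\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Fix $d$ and suppose that the theorem fails. By Lemma~\ref{L2.3}, there is a sequence of triples $(q,t,C)$ satisfying the hypotheses, with $q\to\infty$, in which no $t$ is short. Passing to a subsequence, we may assume that $m$ is constant or that $m\to\infty$. All limits are taken along the sequence, and we discard finitely many of its members whenever necessary.

\medskip

{\bf Case 1.} Assume that $m$ is constant, so that $p\to\infty$. For $k\in\Bbb Z/L\Bbb Z$, let
\[
P_k=\bigl((p^jk/L)_{0\le j<3m},\ (tp^jk/L)_{0\le j<3m}\bigr)\in(\Bbb R/\Bbb Z)^{6m}.
\]
By a diagonal argument, we may assume that for each ${\bf n}\in\Bbb Z^{6m}$, the equation ${\bf n}\cdot P_1=0$ either eventually holds or eventually fails. The vectors for which it eventually holds form a group $\Lambda$. Let $\Gamma\subset(\Bbb R/\Bbb Z)^{6m}$ be the annihilator of $\Lambda$. The uniform measure on the points $P_k$ converges weakly to the Haar measure of $\Gamma$, because its Fourier coefficients converge to those of the Haar measure. Hence every neighborhood of a point of $\Gamma$ eventually contains some $P_k$.

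Let $V\subset\Bbb R^{6m}$ be the orthogonal complement of $\Lambda$. Its image modulo $\Bbb Z^{6m}$ lies in $\Gamma$. No nonzero vector of $\Lambda$ is supported on at most two coordinates. For one coordinate, this holds since $L\to\infty$. For two coordinates in the same half, it follows from Lemma~\ref{L2.4} (i) since $p\to\infty$. For two coordinates in different halves, it holds since $t$ is not short. As $V$ is defined over $\Bbb Q$, the coordinate functions $\xi_j,\eta_j$ ($0\le j<3m$) are therefore nonzero and pairwise nonproportional on $V$.

On the points of $V$ with no zero coordinate, consider
\[
\Delta=\sum_j\sgn\xi_j-\sum_j\sgn\eta_j.
\]
There is a point of $V$ at which $\xi_0$ is the only vanishing coordinate. Near that point $\Delta$ takes two different values, so $\Delta$ is not identically $0$. Since $\Delta$ is odd and invariant under positive scaling, $V$ has a point satisfying
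\[
\Delta>0,\qquad 0<|\xi_j|,|\eta_j|<1/d\quad\text{for all }j.
\]
These conditions are open, so they are eventually satisfied by a representative $(\xi,\eta)$ of some $P_k$. Then $k\not\equiv0\pmod\ell$ because $0<|\xi_0|<1/d$, and
\[
F(k)=\sum_j(\xi_j-\eta_j)-\frac\Delta2.
\]
For $0<i<d$, we have $ti\ell\equiv i\ell\pmod L$ and $p^ji/d\notin\Bbb Z$. Hence
\[
F(k+i\ell)=\sum_j\bigl[\saw{\xi_j+p^ji/d}-\saw{\eta_j+p^ji/d}\bigr]=\sum_j(\xi_j-\eta_j)>F(k).
\]
This contradicts Lemma~\ref{L2.2}.

\medskip

{\bf Case 2.} Assume that $m\to\infty$. The prime $p$ may vary, and all implied constants below are independent of $p$ and $m$. Probabilities $\Bbb P$ and expectations $\Bbb E$ refer to a uniformly random $k\in\Bbb Z/L\Bbb Z$.

By Lemma~\ref{L2.2}, each nonzero class modulo $\ell$ contains a $k$ such that $F(k+i\ell)=F(k)$ for some $0<i<d$. Choose an $i$ that occurs most often, and put
\[
Z(k)=\phi(k+i\ell)-\phi(k),\qquad W(k)=F(k+i\ell)-F(k)=Z(k)-Z(tk).
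\]
Then
\begin{equation}\label{2.4}
\Bbb P(W=0)\ge\frac{\ell-1}{(d-1)L}\ge\frac1{d^2}.
\end{equation}
We will contradict \eqref{2.4} by approximating $W$ with a normal random variable.

$1^\circ$ We first truncate the Fourier series of $W$. Put ${\bf e}(x)=\exp(2\pi\sqrt{-1}\,x)$. We have $Z(k)=\sum_{j}H_j(p^jk/L)$, where $j$ runs through $\Bbb Z/3m\Bbb Z$ and $H_j(x)=\saw{x+p^ji/d}-\saw x$. The function $H_j$ has mean $0$ and Fourier coefficients
\[
\widehat H_j(n)=\frac{1-{\bf e}(np^ji/d)}{2\pi\sqrt{-1}\,n},\qquad n\ne0.
\]
Fix $M=216d^8$. Define
\[
Z_M(k)=\sum_j\sum_{0<|n|\le M}\widehat H_j(n)\,{\bf e}(np^jk/L),\qquad W_M(k)=Z_M(k)-Z_M(tk).
\]
These functions are real valued. The remainder
\[
G_j(x)=H_j(x)-\sum_{0<|n|\le M}\widehat H_j(n)\,{\bf e}(nx)
\]
has supremum norm and total variation $O(1)$ on $[0,1]$.

For $0\le b\le3m/2$, the function $G_j(x)G_{j+b}(p^bx)$ has total variation $O(p^b)$. Comparing its Riemann sum with its integral, we obtain
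\[
\begin{split}
\Bbb E\bigl[G_j(p^jk/L)\,G_{j+b}(p^{j+b}k/L)\bigr]\,&=\int_0^1G_j(x)G_{j+b}(p^bx)\,dx+O(p^b/L)\cr
&=\sum_{|n|>M}\widehat H_j(-np^b)\,\widehat H_{j+b}(n)+O(q^{-1/2}).
\end{split}
\]
The last sum has absolute value at most $2/(\pi^2Mp^b)$. Summing over all pairs of indices gives
\[
\Bbb E(Z-Z_M)^2\le\frac{18m}{\pi^2M}+O(m^2q^{-1/2})\le\frac{2m}M.
\]
Since $k\mapsto tk$ is a bijection, it follows that
\begin{equation}\label{2.5}
\Bbb E(W-W_M)^2\le8m/M.
\end{equation}

$2^\circ$ Next we bound the variance of $W_M$ from below. Let $X\subset\Bbb Z/L\Bbb Z$ be the set of values of the $M$-terms. Then $0\notin X$, $|X|=O(m)$ and $X=-X=pX$. We have $Z_M(k)=\sum_{x\in X}\gamma(x){\bf e}(xk/L)$, where
\[
\gamma(x)=\frac{1-{\bf e}(xi/d)}{2\pi\sqrt{-1}}\sum_{np^j=x}\frac1n,
\]
the sum being over the $M$-terms with value $x$. By Lemma~\ref{L2.4} (i), the integers $n$ in this sum are distinct and their ratios are powers of $p$. Hence $|\gamma(x)|\le1$ for all $x\in X$, and $|\gamma(p^j)|\ge2/(\pi d)$ for each of the $3m$ distinct residues $p^j$.

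Since $t$ is not short, $X\cap tX=\emptyset$. Setting $\gamma(tx)=-\gamma(x)$ for $x\in X$, we have
\[
W_M(k)=\sum_{x\in X\cup tX}\gamma(x)\,{\bf e}(xk/L).
\]
Thus
\begin{equation}\label{2.6}
\sigma^2:=\Bbb E\,W_M^2=\sum_{x\in X\cup tX}|\gamma(x)|^2\ge\frac m{d^2}.
\end{equation}

$3^\circ$ We claim that for each fixed $h\ge3$, the number of blocks of length $h$ with entries in $X\cup tX$ is $o(m^{h/2})$.

Consider the blocks with $h_1$ entries in $X$ and $h_2$ entries in $tX$, where $h_1+h_2=h$. If $h_1h_2=0$, there are $O(m)$ of them by Lemma~\ref{L2.4} (ii). Otherwise, by Lemma~\ref{L2.4} (iii), either group of entries leaves $O(1)$ choices for the other, so there are $O(m^{\min(h_1,h_2)})$ of them. This proves the claim unless $h_1=h_2=s\ge2$.

Suppose that the claim fails in this remaining case. Call $(y_1,\dots,y_s)\in X^s$ {\em good} if $t(y_1+\cdots+y_s)$ is a sum of $s$ elements of $X$. By Lemma~\ref{L2.4} (iii), along a subsequence there are at least $\delta m^s$ good tuples, where $\delta>0$ is fixed. So we can fix $y_2,\dots,y_s$ and $0<|n|\le M$ such that $(np^j,y_2,\dots,y_s)$ is good for a proportion of the integers $0\le j<3m$ that is bounded away from $0$. Two of these $j$ differ by a positive integer $g=O(1)$. Put $B=n(p^g-1)$. Subtracting the two relations and dividing by a power of $p$, we get
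\begin{equation}\label{2.7}
tB=z_1+\cdots+z_{2s},\qquad z_1,\dots,z_{2s}\in X.
\end{equation}

Represent each element of $X$ by a fixed $M$-term. A product of two elements of $X$ is then an $M^2$-term, whose position is the sum of the two positions. Let $c_1$ be the constant of Lemma~\ref{L2.4} (ii) for blocks of at most $2s^2+2s$ $M^2$-terms. All but $O(m^{s-1})$ tuples in $X^s$ have the following property: for $\alpha\ne\alpha'$ and all $\beta,\beta'$, the positions of $z_\beta y_\alpha$ and $z_{\beta'}y_{\alpha'}$ are at distance greater than $(s+1)(c_1+g)$. Choose a good tuple with this property, say
\[
t(y_1+\cdots+y_s)=x_1+\cdots+x_s,\qquad x_1,\dots,x_s\in X.
\]
Multiplying by $B$ and using \eqref{2.7}, we obtain a vanishing sum of $M^2$-terms. It consists of the $2s$ packets
\[
\mathcal Y_\alpha=(z_1y_\alpha,\dots,z_{2s}y_\alpha),\qquad\mathcal X_\alpha=(-np^gx_\alpha,\ nx_\alpha),\qquad1\le\alpha\le s,
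\]
whose sums are $tBy_\alpha$ and $-Bx_\alpha$, respectively.

Partition this sum into blocks, and join two packets by an edge if they meet a common block. Each connected component of the resulting graph has sum $0$. No component contains two of the $\mathcal Y_\alpha$. Indeed, there would then be a path between two of them passing only through packets $\mathcal X_\alpha$, and this would give two of their positions at distance at most $(s+1)(c_1+g)$. Also $tBy_\alpha\ne0$, since $0<|B|M\le M^2p^g\le q^{1/4}$ for large $m$. So each of the $s$ components containing a packet $\mathcal Y_\alpha$ contains at least one, and hence exactly one, of the $s$ packets $\mathcal X_{\alpha'}$. In particular,
\[
tBy_1=Bx_\alpha\quad\text{for some }\alpha.
\]
As $|B|M\le q^{1/4}$, this says that $t$ is short, which is a contradiction. The claim is proved.

$4^\circ$ We now compute the moments of $W_M$. For fixed $h\ge1$,
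\[
\Bbb E\,W_M^h=\sum_{\substack{x_1,\dots,x_h\in X\cup tX\\ x_1+\cdots+x_h=0}}\gamma(x_1)\cdots\gamma(x_h).
\]
There are no blocks of length $1$, and there are $O(m)$ blocks of length $2$. By $3^\circ$, the tuples admitting a partition into blocks not all of length $2$ number $o(m^{h/2})$. Every other tuple in the sum splits into pairs $(x,-x)$.

For even $h$, the tuples compatible with a given pairing of $\{1,\dots,h\}$ contribute $\sigma^h$. Only $O(m^{h/2-1})$ tuples are compatible with two different pairings. By \eqref{2.6},
\[
\Bbb E(W_M/\sigma)^h\to
\begin{cases}
1\cdot3\cdots(h-1)&\text{if $h$ is even},\cr
0&\text{if $h$ is odd}.
\end{cases}
\]
By the method of moments, $W_M/\sigma$ converges in distribution to the standard normal law.

Let $\epsilon=1/(3d^2)$. The normal law gives the interval $[-\epsilon,\epsilon]$ measure less than $\epsilon$. By \eqref{2.5}, \eqref{2.6} and Chebyshev's inequality,
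\[
\begin{split}
\Bbb P(W=0)\,&\le\Bbb P(|W_M|\le\epsilon\sigma)+\Bbb P(|W-W_M|>\epsilon\sigma)\cr
&\le\epsilon+o(1)+\frac{8d^2}{M\epsilon^2}=\frac2{3d^2}+o(1).
\end{split}
\]
This contradicts \eqref{2.4}, and Theorem~\ref{T1.2} follows.
\end{proof}

\section{Proof of Theorem~\ref{T1.1}}

We use the following standard criterion \cite[Lemma~2.1]{Zie09}: If $s\mid Q-1$, $r\ge1$ and $h\in\Bbb F_Q[{\tt x}]$, then ${\tt x}^rh({\tt x}^s)$ is a PP of $\Bbb F_Q$ if and only if $\gcd(r,s)=1$ and ${\tt x}^rh({\tt x})^s$ permutes the $((Q-1)/s)$th roots of unity. As before, let $\ell=L/d$. By the criterion, conditions (i) and (ii) of Theorem~\ref{T1.1} are necessary for every $q$.

\begin{lem}\label{L3.1}
Let $f$ be as in Theorem~\ref{T1.1}, with no lower bound on $q$, and assume {\rm (i)} and {\rm (ii)}. Put
\[
\beta=q(d-r),\qquad\alpha=\beta+d,\qquad C=(-a)^{-(q+1)}\mu_\ell,
\]
and let $E=\{(u,v)\in D^2:u/v\in C\}$. Then $|E|=\ell$, and the map
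\begin{equation}\label{3.1}
(u,v)\longmapsto u^\alpha v^{-\beta}
\end{equation}
sends $E$ into a coset of $\mu_\ell$. It is injective on $E$ if and only if $f$ is a PP of $\Bbb F_{q^3}$. Moreover, the congruence in {\rm (iii)} is equivalent to $\beta\equiv p^j\alpha\pmod L$.
\end{lem}

\begin{proof}
By (ii), the map $z\mapsto z^r(z+a)^{d(q-1)}$ sends $\mu_\ell$ into itself. Substitute $z=-ay$. By the criterion, $f$ is a PP if and only if
\[
y\longmapsto y^r(1-y)^{d(q-1)}=y^{r-d}U(y)^d
\]
is injective on $(-a)^{-1}\mu_\ell$, which is a subset of $\mu_L\setminus\{1\}$. By Lemma~\ref{L2.1}, $(u,v)=(U(y),U(y^{-1}))$ runs once through $E$ as $y$ runs through this coset. By \eqref{2.1}, $y=(u/v)^{-q}$. Hence
\[
y^{r-d}U(y)^d=(u/v)^\beta u^d=u^\alpha v^{-\beta}.
\]
Since $u/v\in C$ and $u^d\in\mu_\ell$, these values lie in one coset of $\mu_\ell$. The last assertion follows from
\[
p^j\alpha-\beta\equiv-q\bigl[(p^j-1)r+d(p^jq+1)\bigr]\pmod L.\qedhere
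\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
We may assume (i) and (ii), and we use the notation of Lemma~\ref{L3.1}. Since $\alpha\equiv\beta\equiv-qr\pmod d$, we have
\begin{equation}\label{3.2}
\gcd(\alpha\beta,d)=1.
\end{equation}

($\Rightarrow$) Take $q_0(d)=\max\{q_1(d),d^2\}$.

$1^\circ$ We show that $\gcd(\alpha\beta,L)=1$. Suppose that a prime $p'$ divides both $\alpha\beta$ and $L$. By \eqref{3.2}, $p'\nmid d$. Hence $p'$ divides exactly one of $\alpha$ and $\beta$. Let $\chi$ be a complex character of $\mu_L$ of order $p'$; it is nontrivial on $\mu_\ell$. By Lemma~\ref{L3.1}, the map \eqref{3.1} is a bijection from $E$ to a coset of $\mu_\ell$. Therefore
\[
0=d\sum_{(u,v)\in E}\chi(u^\alpha v^{-\beta})=\sum_{\rho}\overline{\rho(w_0)}\,(\chi^\alpha\rho)(D)\,(\chi^{-\beta}\rho^{-1})(D),
\]
where $w_0\in C$ and $\rho$ runs through the $d$ characters of $\mu_L/\mu_\ell$. By Lemma~\ref{L2.1}, the term with $\rho=1$ has absolute value $(q+1)q^{1/2}$, and every other term has absolute value $q$. This is impossible when $q\ge d^2$.

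$2^\circ$ Choose $t$ with $\alpha t\equiv\beta\pmod L$. Then $\gcd(t,L)=1$ and $t\equiv1\pmod d$. For $u,v\in D$, we have $v^{t-1}\in\mu_\ell$, so $uv^{-t}\in C$ if and only if $(u,v)\in E$. Since $u^\alpha v^{-\beta}=(uv^{-t})^\alpha$, the map $(u,v)\mapsto uv^{-t}$ is injective on $E$. It is therefore a bijection from $E$ to $C$. By Theorem~\ref{T1.2}, $t\equiv p^j\pmod L$ for some $j$. This is (iii), by Lemma~\ref{L3.1}.

($\Leftarrow$) Here $q$ is arbitrary. By (iii) and Lemma~\ref{L3.1},
\begin{equation}\label{3.3}
(1-p^j)\alpha\equiv d\pmod L.
\end{equation}
Together with \eqref{3.2}, this gives $\gcd(\alpha,L)=1$ and $p^j\equiv1\pmod d$. For $(u,v)\in E$, we have
\[
u^\alpha v^{-\beta}=(u/v^{p^j})^\alpha,\qquad u/v^{p^j}\in C.
\]
Now $v^{p^j}\in D$, and $1\notin C$ by (ii). By Lemma~\ref{L2.1}, the quotient $u/v^{p^j}$ determines $u$ and $v^{p^j}$, and hence $v$. So \eqref{3.1} is injective on $E$, and $f$ is a PP of $\Bbb F_{q^3}$.
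\end{proof}

\section{The Binomials That Occur}

This section makes Theorem~\ref{T1.1} more explicit and relates it to known examples.

If $\gcd(h,L)=d$, there is a positive integer $k$ prime to $q^3-1$ such that $kh\equiv d\pmod L$. The substitution ${\tt x}\mapsto{\tt x}^k$ shows that Theorem~\ref{T1.1} also holds for ${\tt x}^r({\tt x}^{h(q-1)}+a)$, with the congruence in (iii) replaced by
\[
(p^j-1)r+h(p^jq+1)\equiv0\pmod L.
\]
For example, take $r=1$, $h=q+2$ and $p^j=q$. We find that
\[
{\tt x}^{q^2+q-1}+a{\tt x}
\]
is a PP of $\Bbb F_{q^3}$ whenever $q\equiv1\pmod3$ and $(-a)^{L/3}$ has order $3$. Next, let $q$ be even, and take $r=2^i+q$, $h=2^i-1$ and $j\equiv-i\pmod{3m}$. We find that
\[
{\tt x}^{2^iq+1}+a{\tt x}^{2^i+q}
\]
is a PP of $\Bbb F_{q^3}$ whenever $\gcd(2^i+1,q-1)=1$ and $-a\in\mu_L\setminus\mu_{L/d}$, where $d=\gcd(2^i-1,L)$. These have the shape of the quadratic binomials in \cite{BCL,BTT}.

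The {\em index} of a binomial ${\tt x}^r({\tt x}^s+a)$ over $\Bbb F_Q$ is $(Q-1)/\gcd(s,Q-1)$. Masuda and Zieve \cite{MZ} proved that a permutation binomial of a prime field $\Bbb F_Q$ has index less than $Q^{1/2}+1$. The binomials of Theorem~\ref{T1.1} have index $L/d>Q^{2/3}/d$, where $Q=q^3$. When $1<d<L$, none of them is a linearized binomial composed with a permutation monomial. For such a composition, $d(q-1)+1$ would be the order of a field between $\Bbb F_q$ and $\Bbb F_{q^3}$.

Theorem~\ref{T1.1} also determines which $d$ are possible.

\begin{thm}\label{T4.1}
Let $d>1$, $q\ge q_0(d)$ and $d\mid L$. There is a PP of $\Bbb F_{q^3}$ of the form ${\tt x}^r({\tt x}^{d(q-1)}+a)$ with $(-a)^L=1$ if and only if one of the following holds:
\begin{itemize}
  \item[(a)] $d=3$;
  \item[(b)] $d=R^2+R+1$, where $q$ is a power of $R$ and $q\equiv R\pmod3$.
\end{itemize}
If $q$ is prime, only {\rm (a)} occurs, and condition {\rm (iii)} of Theorem~\ref{T1.1} can be replaced by $r\equiv1-q$ or $2-2q\pmod{L/3}$.
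\end{thm}

\begin{proof}
($\Rightarrow$) By \eqref{3.3}, $d=\gcd(p^j-1,L)=\gcd(p^g-1,L)$, where $g=\gcd(j,3m)$. If $g\mid m$, then $L\equiv3\pmod{p^g-1}$, so $d=3$. Otherwise $p^g=R^3$ and $q=R^n$ with $3\nmid n$. Then $L\equiv R^2+R+1\pmod{R^3-1}$, so $d=R^2+R+1$. If $q\not\equiv R\pmod3$, then $R\equiv2$ and $q\equiv1\pmod3$. Hence $3\mid L$, $3\nmid d$ and $p^j\equiv-1\pmod3$. Now (iii) gives $3\mid r$, which contradicts (i).

($\Leftarrow$) Take $p^j=q$ in case (a) and $p^j=R^3$ in case (b). In case (b), $q$ is not a power of $R^3$, because $d\mid L$ and $d>3$. So $\gcd(p^j-1,L)=d$ in both cases, by the computation above. Condition (iii) becomes
\[
\frac{p^j-1}d\,r\equiv-(p^jq+1)\pmod{L/d},
\]
which has a solution $r_0$. Suppose that a prime divides $r_0$, $L/d$ and $d(q-1)$. It divides $d$, since $\gcd(q-1,L)$ divides $d$ in both cases. It also divides $p^jq+1$, and hence $q+1$, which is impossible. Thus the class of $r_0$ modulo $L/d$ contains a positive integer $r$ satisfying (i). Any $a$ with $-a\in\mu_L\setminus\mu_{L/d}$ satisfies (ii).

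Finally, let $q$ be prime. Then (b) would give $d=L$, contrary to $q\ge d^2$. In case (a), we have $p^j\equiv q$ or $q^2\pmod L$. The corresponding solutions of (iii) are $r\equiv1-q$ and $r\equiv2-2q\pmod{L/3}$.
\end{proof}

\end{document}
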